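\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the optimal normal approximation\\
for statistics of finite Hoeffding order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many statistics consist of a sum of independent variables and a small
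nonlinear remainder.  For symmetric statistics of fixed Hoeffding order,
Jing, Liu, Wang and Zhou recently proved that the Kolmogorov error of the
adjusted normal approximation is at most a constant times the Lyapunov
ratio plus the variance of the remainder, as conjectured by Bentkus, Jing
and Zhou.  We give a short, self-contained proof by Stein's method.  It
rests on a concentration inequality and on one integration-by-parts
identity, which lowers the Hoeffding order each time it is applied.  No
characteristic function, smoothing inequality or martingale is needed.
The argument also covers nonsymmetric statistics of independent
observations with different laws.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

For a normalized sum of independent variables, the Berry--Esseen theorem
\cite{Berry,Esseen} controls the distance to the normal law by the sum
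$\beta$ of the third absolute moments.  A nonlinear statistic is usually
treated as a perturbation of such a sum.  Hoeffding's decomposition
\cite{Hoeffding} supplies the linear part, and the problem is to find the
cost of the remainder in terms of its variance $\gamma$.

Berry--Esseen bounds for general nonlinear statistics are due to van Zwet
\cite{vanZwet}, Friedrich \cite{Friedrich}, and Chen and Shao
\cite{CS2007}.  For a remainder of fixed order, the distance to the
standard normal law is $O(\beta+\sqrt\gamma)$, and the square root cannot
be improved \cite[Theorem~2]{BJZ}.  It disappears, however, once the
normal law is adjusted by a few explicit terms.  Alberink and Bentkus
\cite{AB1,AB2} obtained the error $O(\beta+\gamma)$ for order two.  For
higher orders, Bentkus, Jing and Zhou \cite{BJZ} lost a factor
$\log^2(3+\gamma^{-1})$ on $\gamma$ and conjectured that this loss is
unnecessary.

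The conjecture was proved by Jing, Liu, Wang and Zhou
\cite[Theorem~1.1]{JLWZ}, and we know of no other proof.  They start from
three characteristic-function estimates of \cite{BJZ} and use the signed
smoothing inequality of Prawitz \cite{Prawitz}.  At each frequency they
split the remainder according to a block of observations whose size
depends on that frequency.  A submartingale of conditional variances then
produces nested exceptional events, on which oscillatory integrals are
estimated path by path.

We prove their theorem without any of these steps.  Our argument uses only
Hoeffding's decomposition and elementary calculus and measure theory.  In
particular, it does not assume the Berry--Esseen theorem, which is the
case of a zero remainder.

The tools come from Stein's method \cite{Stein,CGS}.  Stein's proof of a
concentration inequality appears in Ho and Chen \cite{HoChen}.  Our
Lemma~\ref{lem:conc} adapts the version of Chen and Shao
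\cite{CS2001,CS2007}; see Chen and Fang \cite{ChenFang} for exchangeable
pairs.  Resampling one coordinate at a time is the device of Efron and
Stein \cite{EfronStein}, used for normal approximation by Chatterjee
\cite{Chatterjee} and by Lachi\`eze-Rey and Peccati \cite{LRP}.
Correction terms have been obtained by iterating the Stein equation in
Barbour \cite{Barbour} and Fang and Liu \cite{FangLiu}, and by Gaussian
integration by parts in Nourdin and Peccati \cite{NP}.  What we add is a
recursion on the Hoeffding order in which every error is linear in
$\beta+\gamma$.

\subsection{Main results}

Let $X=(X_1,\ldots,X_n)$ have independent coordinates in arbitrary
measurable spaces, and let $\E_j$ denote integration over $X_j$ alone.
Hoeffding's decomposition writes every square-integrable statistic
$G=G(X)$ as an orthogonal sum
\[
 G=\sum_{A\subset\{1,\ldots,n\}}G_A,
\]
where $G_A$ depends only on $(X_i)_{i\in A}$ and $\E_jG_A=0$ for $j\in A$.
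We say that $G$ has \emph{order at most $d$} if $G_A=0$ whenever $|A|>d$.
Equivalently, $G$ is a sum of square-integrable functions of at most $d$
observations each.

Fix $k\ge1$ and consider
\begin{equation}\label{eq:S}
 S=L+T,\qquad L=\sum_{j=1}^nL_j,\qquad L_j=\ell_j(X_j),
\end{equation}
where $\E L_j=0$, $\sum_j\E L_j^2=1$, and $T$ is a centered
square-integrable statistic of order at most $k$.  The remainder $T$ may
have a component of order one.  Put
\begin{equation}\label{eq:parameters}
 \beta=\sum_j\E|L_j|^3,\qquad \gamma=\Var T,\qquad
 \kappa_r=\sum_{|A|=r}\E\Big(T\prod_{j\in A}L_j\Big),
\end{equation}
and assume that $\beta<\infty$.  Let $F_S$ be the distribution function of
$S$, and let $\Phi$ and $\phi$ be the standard normal distribution
function and density.  The adjusted normal approximation is
\begin{equation}\label{eq:N}
 N_k(x)=\Phi(x)+\sum_{r=1}^k(-1)^{r+1}\kappa_r\Phi^{(r+1)}(x).
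\end{equation}

\begin{theorem}\label{thm:main}
For $S$ as in \eqref{eq:S},
\begin{equation}\label{eq:main}
 \norm{F_S-N_k}_\infty\le C_k(\beta+\gamma).
\end{equation}
One can take $C_k=Ck(6k)^k$, where $C$ is an absolute constant.
\end{theorem}

The product $\prod_{j\in A}L_j$ is orthogonal to every component of $T$
other than $T_A$.  Hence, for identically distributed observations,
$\ell_j=\ell$ and symmetric $T$,
\[
 \beta=n\E|L_1|^3,\qquad
 \kappa_r=\binom nr\E\big(L_1\cdots L_r\,T_{\{1,\ldots,r\}}\big).
\]
In this case \eqref{eq:main} is exactly \cite[Theorem~1.1]{JLWZ}.  The
examples in \cite[Proposition~3.3]{JLWZ} show that neither $\beta$ nor
$\gamma$ can be replaced by a quantity of smaller order.  That paper also
deduces from \eqref{eq:main} a bound for Studentized $U$-statistics
\cite[Theorem~1.2]{JLWZ}.  The deduction is a separate argument, which we
do not revisit.

\subsection{Notation, proof strategy and organization}

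Throughout, $C$ is an absolute constant that may vary between occurrences,
$Z$ is standard normal, $\TV(g)$ is the total variation of a function $g$
on $\R$, and
\[
 \eps=\beta+k\gamma.
\]
Let $(X_1',\ldots,X_n')$ be an independent copy of $X$, and set
$L_j'=\ell_j(X_j')$.  For a statistic $Y$, let $Y^j$ be its value when
$X_j$ is replaced by $X_j'$, and write $\delta_jY=Y^j-Y$.  Interchanging
$X_j$ and $X_j'$ preserves the joint law and swaps $(Y,L_j)$ with
$(Y^j,L_j')$.  For square-integrable $Y$, define
\begin{equation}\label{eq:partial}
 \partial Y=\sum_j\E_j(L_jY)
 =\sum_j\E(L_j'Y^j\mid X)=\sum_j\E(L_j'\,\delta_jY\mid X).
\end{equation}
The last equality holds because $L_j'$ is centered and independent of $X$.

The operator $\partial$ acts like a derivative with respect to $L$.  It
satisfies $\partial1=0$ and $\partial L=1$, and it lowers the Hoeffding
order.  Inserting it into the Stein equation expresses
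$\E(G\1_{\{S\le x\}})$ in terms of $\partial G$, up to a small error.
The same relation holds without error when $S$ is replaced by $Z$, $G$ by
a polynomial in $Z$, and $\partial$ by the ordinary derivative.  We compare
the two relations for $G=T,\partial T,\ldots,\partial^kT$.  The process
stops because $\partial^{k+1}T=0$, and the case $G=1$ then gives the
theorem.

Section~\ref{sec:prelim} contains the facts we need about $\partial$, the
concentration of $S$ and the Stein equation.  The comparison is carried
out in Section~\ref{sec:proof}.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Differences and adjustment coefficients}

We first identify the coefficients $\kappa_r$ through the iterates of
$\partial$.  Note that $\kappa_0=\E T=0$.

\begin{lemma}\label{lem:partial}
If $G$ has order at most $k$, then
\begin{equation}\label{eq:energy}
 \E(\partial G)^2\le\sum_j\E(\delta_jG)^2\le2k\,\E G^2.
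\end{equation}
For $0\le r\le k$, the statistic $\partial^rT$ has order at most $k-r$ and
mean $r!\,\kappa_r$.  Also, $\partial^{k+1}T=0$.
\end{lemma}

\begin{proof}
The first inequality is the Cauchy--Schwarz inequality, applied
conditionally on $X$ to the last sum in \eqref{eq:partial}.  The second
follows by summing
\[
 \E(\delta_jG)^2=2\E(G-\E_jG)^2=2\sum_{A\ni j}\E G_A^2.
\]
The variable $\E_j(L_jY)$ does not depend on $X_j$, and it vanishes if $Y$
does not depend on $X_j$.  Taking $Y=G_A$ shows that $\partial$ lowers the
order by one and annihilates constants.  For the same reason, terms with a
repeated index vanish when $\partial^rT$ is expanded as a sum over
$j_1,\ldots,j_r$.  Each remaining term has mean
$\E(L_{j_1}\cdots L_{j_r}T)$, and each set of $r$ indices occurs $r!$
times.
\end{proof}

\subsection{A concentration inequality}

The remainder affects the probability of a short interval only through an
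additive term of order $\gamma$.

\begin{lemma}\label{lem:conc}
For $y\in\R$ and $u\ge0$, we have $\Pp(|S-y|\le u)\le16(u+\eps)$.
\end{lemma}

\begin{proof}
Let $B=\{|S-y|\le u\}$, and let $\psi(w)$ be the point of
$[-u-\beta,u+\beta]$ nearest to $w-y$.  Put
\[
 \xi_j=L_j'-L_j,\qquad \tau_j=\delta_jT,\qquad
 V_j=|\xi_j|\min\{|\xi_j|/2,\beta\},
\]
so that $\delta_jS=\xi_j+\tau_j$.  We claim that
\begin{equation}\label{eq:pointwise}
 \xi_j\{\psi(S^j)-\psi(S)\}\ge\1_BV_j-4\tau_j^2.
\end{equation}
If $|\tau_j|\le|\xi_j|/2$, then $\delta_jS$ has the sign of $\xi_j$ and
modulus at least $|\xi_j|/2$, so the left side is at least $\1_BV_j$.
Otherwise $V_j\le2\tau_j^2$, and the left side is at least
$-|\xi_j\tau_j|\ge-2\tau_j^2$, because $\psi$ is nondecreasing and
$1$-Lipschitz.  This proves the claim.

By interchanging $X_j$ and $X_j'$, the left side of \eqref{eq:pointwise}
has mean $2\E\{L_j\psi(S)\}$.  With $V=\sum_jV_j$, summation and
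\eqref{eq:energy} give
\[
 \E(\1_BV)\le2\E\{L\psi(S)\}+8k\gamma\le2(u+\beta)+8k\gamma.
\]
Now $\sum_j\E\xi_j^2=2$ and $\sum_j\E|\xi_j|^3\le8\beta$.  Since
$\min\{s,\beta\}\ge s-s^2/(4\beta)$ and the $V_j$ are independent,
\[
 \E V\ge\sum_j\E\Big(\frac{\xi_j^2}2-\frac{|\xi_j|^3}{16\beta}\Big)
 \ge\frac12,\qquad
 \Var V\le\sum_j\E V_j^2\le2\beta^2.
\]
Thus $\E(\1_BV)\ge\Pp(B)/2-\sqrt2\,\beta$, and
$\Pp(B)\le4u+7\beta+16k\gamma$.
\end{proof}

We use this bound only through the following consequence.  Let $I_j$ be
the closed interval with endpoints $S$ and $S^j$, and let
\[
 M_j=\max\{|L_j|,|L_j'|,|\delta_jT|\}.
\]
The length of $I_j$ is at most $3M_j$.

\begin{lemma}\label{lem:cross}
For every finite positive Borel measure $\mu$ on $\R$,
\[
 \sum_j\E\{M_j^2\,\mu(I_j)\}\le C\mu(\R)\,\eps.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, we may take $\mu$ to be the unit mass at a point $y$.
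According to which variable attains the maximum $M_j$,
\[
 M_j^2\1_{\{y\in I_j\}}\le(\delta_jT)^2
 +(L_j')^2\1_{\{|S-y|\le3|L_j'|\}}
 +L_j^2\1_{\{|S^j-y|\le3|L_j|\}}.
\]
The last two terms have the same mean.  Since $L_j'$ is independent of
$S$, Lemma~\ref{lem:conc} bounds this mean by
$16\E\{L_j^2(3|L_j|+\eps)\}$.  Summing and using \eqref{eq:energy} gives
the bound $2k\gamma+96\beta+32\eps$.
\end{proof}

\subsection{The Stein equation}

The next lemma is standard; see \cite[Chapter~2]{CGS}.  We include its
short proof.

\begin{lemma}\label{lem:stein}
For each $x\in\R$ there is a Lipschitz function $f=f_x$, with a
left-continuous version $f'$ of its derivative, such that
\begin{equation}\label{eq:stein}
 f'(w)-wf(w)=\1_{\{w\le x\}}-\Phi(x),\qquad w\in\R,
\end{equation}
and $|f|\le3/2$, $|f'|\le1$, $\TV(f)\le3$, $\TV(f')\le2$.
\end{lemma}

\begin{proof}
The function $m(w)=\Phi(w)/\phi(w)=\int_0^\infty e^{sw-s^2/2}\,ds$
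satisfies $m'(w)=1+wm(w)$, and both $m$ and $m'$ are positive and
increasing.  Define
\[
 f(w)=\Phi(-x)m(w)\quad(w\le x),\qquad f(w)=\Phi(x)m(-w)\quad(w>x).
\]
Then $f$ is continuous and satisfies \eqref{eq:stein}, with the left
derivative at $x$.  It is positive, increases up to $x$ and then
decreases, and $f(x)\le m(-|x|)\le m(0)<3/2$.  The derivative is positive
and increasing on $(-\infty,x]$, drops by one at $x$, and is negative and
increasing on $(x,\infty)$.  All four bounds follow.
\end{proof}

For a polynomial $q$, Gaussian integration by parts gives
\begin{equation}\label{eq:parts}
 \E\{Zq(Z)f(Z)\}=\E\{q'(Z)f(Z)+q(Z)f'(Z)\}.
\end{equation}
In view of \eqref{eq:stein}, this can be written as
\begin{equation}\label{eq:gauss}
 \E\big[q(Z)\{\1_{\{Z\le x\}}-\Phi(x)\}\big]=-\E\{f(Z)q'(Z)\}.
\end{equation}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1.1}}
\label{sec:proof}

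We establish the analogue of \eqref{eq:gauss} for $S$ and then subtract
the two identities.

\subsection{Integration by parts}

\begin{proposition}\label{prop:identity}
Let $x\in\R$ and $f=f_x$.  For every $G$ of order at most $k$,
\begin{equation}\label{eq:identity}
 \E\big[G\{\1_{\{S\le x\}}-\Phi(x)\}\big]
 =-\E\{f(S)\,\partial G\}
  -\E\big[G\{f(S)T+f'(S)\,\partial T\}\big]-R(G),
\end{equation}
where
\begin{equation}\label{eq:R}
 |R(1)|\le C\eps,\qquad |R(G)|\le C(\eps+k\E G^2).
\end{equation}
\end{proposition}

\begin{proof}
Write $Y=f(S)$ and $\rho_j=\delta_jY-f'(S)\,\delta_jS$.  Then
\[
 G^jY^j=G^jY+Gf'(S)\,\delta_jS+G\rho_j+\delta_jG\,\delta_jY.
\]
Multiply by $L_j'$, take expectations and sum over $j$.  All terms are
integrable, since $f$ and $f'$ are bounded and $L_j'G$ is
square-integrable by independence.  Using
$\E(L_j'G^jY^j)=\E(L_jGY)$ and \eqref{eq:partial}, we obtain
\begin{equation}\label{eq:LGf}
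 \E\{LGf(S)\}=\E\{f(S)\,\partial G\}+\E\{Gf'(S)\,\partial S\}+R(G),
\end{equation}
with
\[
 R(G)=\sum_j\E\{L_j'(G\rho_j+\delta_jG\,\delta_jY)\}.
\]
By \eqref{eq:stein}, the left side of \eqref{eq:identity} equals
$\E[G\{f'(S)-Lf(S)-Tf(S)\}]$.  Substituting \eqref{eq:LGf} and
$\partial S=1+\partial T$ proves \eqref{eq:identity}.

To estimate $R$, let $\mu=|df|+|df'|$ be the sum of the total variation
measures of $f$ and $f'$, and put $\omega_j=\mu(I_j)$.  Then
$\omega_j\le\mu(\R)\le5$, and
\[
 |\delta_jY|\le\omega_j,\qquad
 |\rho_j|=\Big|\int_S^{S^j}\{f'(w)-f'(S)\}\,dw\Big|\le3M_j\omega_j.
\]
For $G=1$ this gives $|R(1)|\le3\sum_j\E(M_j^2\omega_j)$, which is at most
$C\eps$ by Lemma~\ref{lem:cross}.  For general $G$, the inequality
$ab\le a^2+b^2/4$ gives
\begin{align*}
 |L_j'(G\rho_j+\delta_jG\,\delta_jY)|
 &\le(3|L_j'G|+|\delta_jG|)\,M_j\omega_j\\
 &\le(L_j'G)^2+(\delta_jG)^2+3M_j^2\omega_j^2.
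\end{align*}
After taking expectations and summing, the three terms contribute at most
$\E G^2$, $2k\E G^2$ and $C\eps$, by independence, \eqref{eq:energy} and
Lemma~\ref{lem:cross}, respectively.
\end{proof}

\subsection{Recursion on the Hoeffding order}

Let $H_r=(-1)^r\phi^{(r)}/\phi$ be the Hermite polynomials, and set
$p=\sum_{r=1}^k\kappa_rH_r$.  Then \eqref{eq:N} reads
\begin{equation}\label{eq:Np}
 N_k=\Phi-p\phi.
\end{equation}
Since $H_r'=rH_{r-1}$ and $\E H_r(Z)=0$ for $r\ge1$,
Lemma~\ref{lem:partial} gives
\begin{equation}\label{eq:match}
 \E p^{(r)}(Z)=r!\,\kappa_r=\E\,\partial^rT,\qquad 0\le r\le k.
\end{equation}
For bounded measurable $g$ and $0\le r\le k+1$, define
\[
 \lambda_r(g)=\E\{g(S)\,\partial^rT\}-\E\{g(Z)\,p^{(r)}(Z)\},\qquad
 d_r=\sup_{x\in\R}|\lambda_r(\1_{(-\infty,x]})|.
\]
We have $\lambda_{k+1}=0$, and $\lambda_r(1)=0$ by \eqref{eq:match}.
A left-continuous function $g$ of bounded variation can be written as
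$g(w)=g(\infty)-\int\1_{\{w\le y\}}\,dg(y)$.  For such $g$, Fubini's
theorem therefore yields
\begin{equation}\label{eq:BV}
 |\lambda_r(g)|\le\TV(g)\,d_r.
\end{equation}

Let $0\le r\le k$.  Take $G=\partial^rT$ in \eqref{eq:identity} and
subtract \eqref{eq:gauss} with $q=p^{(r)}$.  Since $\lambda_r(1)=0$, the
result is
\[
 \lambda_r(\1_{(-\infty,x]})
 =-\lambda_{r+1}(f)-\E\big[G\{f(S)T+f'(S)\,\partial T\}\big]-R(G).
\]
The first term on the right has modulus at most $3d_{r+1}$, by
\eqref{eq:BV}.  The other two have modulus at most $C(\eps+k\E G^2)$, by
the boundedness of $f$ and $f'$, \eqref{eq:energy} and \eqref{eq:R}.
Moreover, $\E G^2\le(2k)^r\gamma$ by \eqref{eq:energy}.  Hence
\[
 d_r\le3d_{r+1}+C(2k)^{r+1}(\beta+\gamma),\qquad 0\le r\le k.
\]
Starting from $d_{k+1}=0$, we conclude that
\begin{equation}\label{eq:d}
 d_0+d_1\le Ck(6k)^k(\beta+\gamma).
\end{equation}

\subsection{Completion of the argument}

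Fix $x\in\R$ and $f=f_x$.  Identity \eqref{eq:identity} with $G=1$ gives
\begin{align}
 F_S(x)-\Phi(x)
 &=-\E\{f(S)T+f'(S)\,\partial T\}-R(1)\notag\\
 &=-\E\{f(Z)p(Z)+f'(Z)p'(Z)\}-\lambda_0(f)-\lambda_1(f')-R(1).
 \label{eq:last}
\end{align}
To evaluate the Gaussian term, let $q(w)=p'(w)-wp(w)$.  Then
$q\phi=(p\phi)'$, so the left side of \eqref{eq:gauss} equals
$p(x)\phi(x)$.  Therefore
\[
 p(x)\phi(x)=\E\big[f(Z)\{p(Z)+Zp'(Z)-p''(Z)\}\big]
 =\E\{f(Z)p(Z)+f'(Z)p'(Z)\},
\]
where the second equality is \eqref{eq:parts} for the polynomial $p'$.
By \eqref{eq:Np}, equation \eqref{eq:last} becomes
\[
 F_S(x)-N_k(x)=-\lambda_0(f)-\lambda_1(f')-R(1).
\]
By \eqref{eq:BV}, Lemma~\ref{lem:stein} and \eqref{eq:R}, the right side
has modulus at most $3d_0+2d_1+C\eps$, uniformly in $x$.  Together with
\eqref{eq:d}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
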